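\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Quest}[lem]{Question}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GP}{\mathcal{G}(\mathcal{P}_C)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\ext}{\operatorname{Ext}}
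\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The scope of the Takahashi--White theorem on $C$-projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahashi and White proved that the natural definitions of the
$C$-projective dimension of a module $M$ all give the projective
dimension of $\Hom_R(C,M)$ when $C$ is semidualizing. Over a noetherian
ring, we characterize the finitely generated modules $C$ with
$\Hom_R(C,C)=R$ for which this is true; they need not be semidualizing.
We then show that the analogous statement for Gorenstein projective
dimension is false. The construction also shows that finite G-dimension
is not preserved by composition of local homomorphisms, that reflexivity
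among semidualizing modules is not transitive, and that every positive
integer is the number of semidualizing modules of some Cohen--Macaulay
local ring.
\end{abstract}
\maketitle

\section*{Introduction}

Semidualizing modules go back to Foxby~\cite{Fo}, Golod~\cite{Go} and
Vasconcelos~\cite{Va}. They are the finitely generated modules $C$ over a
commutative noetherian ring $R$ with $\Hom_R(C,C)=R$ and
$\ext^{\geq1}_R(C,C)=0$. Takahashi and White~\cite{TW} studied
resolutions by the class $\PP_C$ of modules $C\otimes_RP$ with $P$
projective. Such a resolution is \emph{proper} if $\Hom_R(C,-)$ turns it
into an exact complex; a proper resolution need not itself be exact.
There are five candidates for the $C$-projective dimension of an
$R$-module $M$:
\begin{enumerate}[\quad(1)]
\item the least length of a proper $\PP_C$-resolution of $M$;
\item the least length of an exact proper $\PP_C$-resolution of $M$;
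\item the least length of an exact $\PP_C$-resolution of $M$;
\item $\sup\{n\mid\ext^n_{\PP_C}(M,-)\neq0\}$;
\item $\pd_R\Hom_R(C,M)$.
\end{enumerate}
The main results of~\cite{TW}, namely (2.10), (2.11) and (3.2) there, say
that these agree when $C$ is semidualizing; in that paper $R$ need not be
noetherian. Totushek~\cite{To} developed the theory for semidualizing
complexes. The underlying Foxby equivalence has been extended to
bimodules by Holm and White~\cite{HW} and to End-semidualizing modules by
Ferraro and Lyle~\cite{FL}. For a module with endomorphism ring $R$, all
of these settings still require $\ext^{\geq1}_R(C,C)=0$.

Our first result, proved in Theorem~\ref{main}, replaces this requirement
by a condition that is both necessary and sufficient.

\begin{intthm}\label{A}
Let $R$ be a commutative noetherian ring and $C$ a finitely generated
$R$-module with $\Hom_R(C,C)=R$. The following are equivalent.
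\begin{enumerate}[\quad\rm(i)]
\item The numbers {\rm(1)--(5)} are equal for every $R$-module $M$.
\item For every prime $\p$ and some (equivalently, every) maximal
$R_\p$-regular sequence $\xx$, the quotients $\bar R=R_\p/(\xx)$ and
$\bar C=C_\p/\xx C_\p$ satisfy:
\begin{enumerate}[\rm(a)]
\item $\xx$ is $C_\p$-regular, and the homothety map
$\bar R\to\Hom_{\bar R}(\bar C,\bar C)$ is bijective;
\item there is a surjection $f\colon C_\p\to k(\p)$ with
$\ext^1_{R_\p}(f,\bar C)=0$.
\end{enumerate}
\end{enumerate}
\end{intthm}

In particular, over a ring of dimension $d$ it suffices that
$\ext^i_R(C,C)$ vanish for $1\leq i\leq d+1$. Modules with a finite range
of vanishing self-extensions have been considered by Se~\cite{Se}. In
Example~\ref{strict} the theorem applies to a module with
$\ext^i_R(C,C)\neq0$ for all $i\geq2$.

One may instead keep $C$ semidualizing and enlarge the class of
projective modules. The Gorenstein counterpart of $\PP_C$ is the class
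$\GP$ of~\cite{GD,SSW}; see~\ref{gor}. By Geng and Ding~\cite{GD}, Foxby
equivalence matches $\GP$ with the Gorenstein projective modules in the
Auslander class. So the equality of (3) and (5) has a Gorenstein analogue
for modules $M$ in the Bass class, and the natural strengthening
of~\cite{TW} would be that it holds for all $M$. There is some evidence
for this: modules of finite complete intersection dimension lie in every
Auslander class~\cite{SW1}. Nevertheless it is false, as we prove in
Theorem~\ref{gorfail}.

\begin{intthm}\label{B}
Over any field there exist an artinian local algebra $S$, a semidualizing
$S$-module $C$ and a finitely generated $S$-module $M$ such that
$N=\Hom_S(C,M)$ is totally reflexive, while
\begin{enumerate}[\quad\rm(a)]
\item $\tor^S_i(C,N)\neq0$ for all $i\geq1$;
\item $M$ is not a homomorphic image of any module $C\otimes_SX$;
\item neither $M$ nor $C\otimes_SN$ has finite $\GP$-projective dimension.
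\end{enumerate}
\end{intthm}

The construction starts from a periodic acyclic complex that is not
totally acyclic, and tensors it with its dual. Complexes of the first
kind were found by Hughes, Jorgensen and \c{S}ega~\cite[(2.4)]{HJS}; we
build our own because Section~4 needs a ring of a special shape.
Kimura, Mifune, Otake and Takahashi~\cite[\S5]{KMOT} have, for a
different purpose, also combined two one-sided acyclicity conditions into
a periodic totally acyclic complex.

The same modules answer two transitivity questions. Part (a) below
settles a question of Avramov and Foxby~\cite[(4.8)]{AF}. Part (b)
concerns the relation studied by Gerko~\cite{Ge} and settles
\cite[Question 1.22]{SW3}. Both are proved in Theorem~\ref{trans}.

\begin{intthm}\label{C}
Over any field, the following exist.
\begin{enumerate}[\quad\rm(a)]
\item Homomorphisms $Q\to S\to R$ of finite-dimensional local algebras
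such that $S$ is free over $Q$ and $R$ is totally reflexive over $S$, but
$R$ has infinite G-dimension over $Q$.
\item An artinian local algebra with semidualizing modules $U$, $U'$,
$U''$ such that $U$ is totally $U'$-reflexive and $U'$ is totally
$U''$-reflexive, but $U$ is not totally $U''$-reflexive.
\end{enumerate}
\end{intthm}

Finally, Vasconcelos~\cite{Va} asked whether the number of semidualizing
modules of a Cohen--Macaulay local ring is finite, and whether it is even
when it exceeds one; see~\cite{CS}. Finiteness was proved
in~\cite{CS,NS}. Sather-Wagstaff~\cite[Question 1.1]{SW2} asked whether
the number of semidualizing complexes is a power of $2$; over a
Cohen--Macaulay local ring these are shifts of modules~\cite[(3.7)]{Ch}.
Theorems~\ref{even} and~\ref{all} answer both remaining questions in the
negative and determine all possible values.

\begin{intthm}\label{D}
Let $m$ be a positive integer. Up to isomorphism, some artinian local
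ring has exactly $2m$ semidualizing modules, and some one-dimensional
Cohen--Macaulay local ring has exactly $m$.
\end{intthm}

\section{Preliminaries}

All rings are commutative and noetherian. Modules need not be finitely
generated unless we say so. The zero module has dimension $-\infty$, and
$\inf\emptyset=\infty$. In the first two paragraphs, $C$ is a finitely
generated $R$-module whose homothety map $R\to\Hom_R(C,C)$ is bijective.

\begin{para}\label{unit}
The natural maps $\mu_N\colon N\to\Hom_R(C,C\otimes_RN)$ and
$\nu_M\colon C\otimes_R\Hom_R(C,M)\to M$ commute with localization and
satisfy
\[
\Hom_R(C,\nu_M)\circ\mu_{\Hom_R(C,M)}=1,\qquad
\nu_{C\otimes_RN}\circ(C\otimes_R\mu_N)=1.
\]
The map $\mu_N$ is bijective when $N$ is flat. Since $C$ has full
support, $\Hom_R(C,L)$ has the same associated primes as $L$. Thus
$L\neq0$ implies $\Hom_R(C,L)\neq0$. Applying this to the character
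module of $L$ gives $C\otimes_RL\neq0$ as well.
\end{para}

\begin{para}\label{proper}
A \emph{$\PP_C$-resolution} of $M$ is a complex
$X^+=\cdots\to X_1\to X_0\to M\to0$ with each $X_i$ in $\PP_C$. It is
\emph{proper} if $\Hom_R(C,X^+)$ is exact. Set $N=\Hom_R(C,M)$.
By~\ref{unit}, the proper resolutions are the complexes $X=C\otimes_RF$,
augmented through $\nu_M$, where $F$ is a projective resolution of $N$.
Such a resolution is exact if and only if $\nu_M$ is bijective and
$\tor^R_{\geq1}(C,N)=0$. Moreover,
\[
\ext^n_{\PP_C}(M,L):=\HH^n\Hom_R(X,L)\cong\ext^n_R(N,\Hom_R(C,L)).
\]
Suppose $\pd_RN\geq n\geq1$, and let $L$ be the kernel of the map leaving
$X_{n-1}$. Then $\Hom_R(C,L)$ is the $n$th syzygy of $N$ in $F$, so the
displayed module is nonzero. For $n=0$ and $M\neq0$ one can take $L=M$.
Hence the numbers (1), (4) and (5) are always equal. These arguments are
from~\cite[(2.3), (3.1), (4.1)]{TW}; they use no vanishing of
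$\ext_R(C,C)$.
\end{para}

\begin{para}\label{classes}
Let $C$ be semidualizing. The \emph{Auslander class} $\A_C$ consists of
the modules $N$ with $\mu_N$ bijective and
$\tor^R_{\geq1}(C,N)=0=\ext_R^{\geq1}(C,C\otimes_RN)$. The \emph{Bass
class} $\B_C$ consists of the modules $M$ with $\nu_M$ bijective and
$\ext_R^{\geq1}(C,M)=0=\tor^R_{\geq1}(C,\Hom_R(C,M))$. Both classes are
closed under direct sums and summands, and have the two-out-of-three
property for short exact sequences. One has $N\in\A_C$ if and only if
$C\otimes_RN\in\B_C$. See~\cite[(1.9), (2.8)]{TW}.
\end{para}

\begin{para}\label{gor}
Let $C$ be semidualizing. A finitely generated module $N$ is
\emph{totally $C$-reflexive} if the biduality map
$N\to\Hom_R(\Hom_R(N,C),C)$ is bijective and
$\ext^{\geq1}_R(N\oplus\Hom_R(N,C),C)=0$. When $C=R$ one says
\emph{totally reflexive}. Equivalently, $N$ is the cokernel of a
differential in an exact complex of finitely generated projective modules
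whose $R$-dual is exact. The \emph{G-dimension} is defined by resolutions
by such modules.

The class $\GP$ consists of the cokernels of differentials in exact
complexes of modules in $\PP_C$ that stay exact under $\Hom_R(X,-)$ and
$\Hom_R(-,X)$ for all $X\in\PP_C$. The \emph{$\GP$-projective dimension}
is the least length of an exact resolution by modules in $\GP$.
\end{para}

\begin{para}\label{base}
Let $S\to R$ be a ring homomorphism and $K$ an $S$-module with
$\tor^S_{\geq1}(K,R)=0$. Then
$\ext^i_R(R\otimes_SK,Y)\cong\ext^i_S(K,Y)$ for all $R$-modules $Y$. In
particular, if $K$ is semidualizing and $R\in\A_K$, then $R\otimes_SK$ is
semidualizing over $R$. We mostly use this for the trivial extension
$R=S\ltimes W$ by a finitely generated module $W$, that is, $S\oplus W$
with $W^2=0$.
\end{para}

\begin{para}\label{fd}
Let $R$ be a finite-dimensional algebra over a field $k$, and write
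$X^\vee=\Hom_k(X,k)$. For finitely generated modules one has
$\tor_i^R(X,Y^\vee)\cong\ext^i_R(X,Y)^\vee$. If $C$ is semidualizing,
then so is $C^\vee$, and $C\lot_RC^\vee\simeq R^\vee$. By the K\"unneth
formula, given finitely generated modules $K$ and $K'$ over two such
algebras $R$ and $R'$, the module $K\otimes_kK'$ is semidualizing over
$R\otimes_kR'$ if and only if $K$ and $K'$ are semidualizing.
\end{para}

\section{Exactness of finite proper resolutions}

This section contains the proof of Theorem~\ref{A}. We fix a finitely
generated $R$-module $C$ with $\Hom_R(C,C)=R$, and let $\Delta$ be the
cone of the homothety morphism $R\to\RHom_R(C,C)$. Thus
$\HH^i(\Delta)=0$ for $i\leq0$ and $\HH^i(\Delta)\cong\ext^i_R(C,C)$ for
$i\geq1$. For each module $N$ of finite flat dimension, tensor evaluation
gives an exact triangle
\begin{equation}\label{tri}
N\longrightarrow\RHom_R(C,C\lot_RN)\longrightarrow\Delta\lot_RN
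\longrightarrow.
\end{equation}
If $\tor^R_{\geq1}(C,N)=0$, this shows that $\mu_N$ is bijective if and
only if $\HH^{\leq0}(\Delta\lot_RN)=0$, and that
$\HH^1(\Delta\lot_RN)\cong\ext^1_R(C,C\otimes_RN)$.

We need a standard form of the Auslander--Buchsbaum formula;
compare~\cite{FI}.

\begin{para}\label{AB}
Let $R$ be local of depth $t$ with residue field $k$. Let $Y$ be a
complex of injective modules with $Y^i=0$ for $i\ll0$, and let $F$ be a
bounded flat resolution of a module $N$. Then $Y\otimes_RF$ is again such
a complex of injectives, and
$\Hom_R(k,Y\otimes_RF)\cong\Hom_R(k,Y)\otimes_k(k\otimes_RF)$. Hence
\begin{equation}\label{kun}
\ext^n_R(k,Y\lot_RN)\cong
\bigoplus_j\ext^{n+j}_R(k,Y)\otimes_k\tor^R_j(k,N).
\end{equation}
Taking $Y\simeq R$ shows that $\tor^R_j(k,N)=0$ for $j>t$. If $\xx$ is a
maximal regular sequence, then $\tor_t^R(k,R/(\xx))\cong k$.
\end{para}

In the next two lemmas, (a) and (b) refer to the conditions in
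Theorem~\ref{A}.

\begin{lem}\label{lema}
Assume that at each prime, {\rm(a)} holds for some sequence. Then
$\ext^i_{R_\p}(k(\p),\Delta_\p)=0$ for all $\p$ and all
$i\leq\depth R_\p$. If $N$ has finite flat dimension, then
$\tor^R_{\geq1}(C,N)=0$ and $\mu_N$ is bijective.
\end{lem}

\begin{proof}
Fix $\p$ and set $t=\depth R_\p$. By (a) and~\eqref{tri}, the complex
$\Delta_\p\lot_{R_\p}\bar R$ has no cohomology in degrees at most $0$.
The summand $j=t$ of~\eqref{kun} now gives the first assertion. Also,
$\ext^i_{R_\p}(k(\p),C_\p)=0$ for $i<t$, because $\xx$ is
$C_\p$-regular.

Let $Y$ be $C$ or $\Delta$. Suppose that $\HH^n(Y\lot_RN)$ is the lowest
nonzero cohomology module, and let $\p$ be one of its associated primes.
Then $\ext^n_{R_\p}(k(\p),(Y\lot_RN)_\p)\neq0$. By~\ref{AB} we have
$\ext^{n+j}_{R_\p}(k(\p),Y_\p)\neq0$ for some $j\leq\depth R_\p$. This
forces $n\geq0$ when $Y=C$, and $n\geq1$ when $Y=\Delta$. Now
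use~\eqref{tri}.
\end{proof}

\begin{lem}\label{lemb}
Assume that at each prime, {\rm(a)} holds for some sequence, and that at
$\p$ this sequence and a map $f$ satisfy {\rm(b)}. Then
$\ext^1_{R_\p}(f,(C\otimes_RN)_\p)=0$ for every module $N$ of finite flat
dimension.
\end{lem}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\p$, residue field
$k$ and depth $t$. Take an injective resolution $I$ of $C$ and a
degreewise finite free resolution $\varepsilon\colon G\to C$. Realize
$\Delta$ as the cone of a map from an injective resolution of $R$ to
$\Hom_R(G,I)$, and let $\pi\colon\Hom_R(G,I)\to\Delta$ be the natural
map. Then $\Delta$ is a complex of injectives as in~\ref{AB}. The element
$\pi(\alpha f\varepsilon)$ is killed by $\p$ for each
$\alpha\in\Hom_R(k,I)$, so we obtain a chain map
\[
\theta\colon\Hom_R(k,I)\to\Hom_R(k,\Delta),\qquad
\alpha\mapsto\pi(\alpha f\varepsilon).
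\]
Let $F$ be a bounded flat resolution of $N$. By Lemma~\ref{lema}, the
complex $I\otimes_RF$ is quasiisomorphic to $C\otimes_RN$. By the
definition of $\theta$, the composition
\[
\ext^1_R(k,C\otimes_RN)\xrightarrow{\HH^1(\theta\otimes F)}
\ext^1_R(k,\Delta\otimes_RF)\to\HH^1(\Delta\otimes_RF)
\cong\ext^1_R(C,C\otimes_RN)
\]
is $\ext^1_R(f,C\otimes_RN)$. The second arrow is injective, as
$\HH^{\leq0}(\Delta\otimes_RF)=0$. Under~\eqref{kun}, the first arrow is
the direct sum of the maps $\HH^{1+j}(\theta)\otimes_k\tor^R_j(k,N)$.
These vanish for $j>t$ by~\ref{AB}, and for $j<t$ by Lemma~\ref{lema}.
Therefore
\[
\ext^1_R(f,C\otimes_RN)=0\quad\Longleftrightarrow\quad
\HH^{t+1}(\theta)\otimes_k\tor^R_t(k,N)=0.
\]
For $N=\bar R$, condition (b) yields $\HH^{t+1}(\theta)=0$. Since
$\theta$ does not depend on $N$, the lemma follows.
\end{proof}

\begin{thm}\label{main}
Conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{A} are equivalent.
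\end{thm}

\begin{proof}
(ii) $\Rightarrow$ (i): We assume (a) and (b) for one sequence at each
prime. First suppose that $N=\Hom_R(C,M)$ has finite projective
dimension. By Lemma~\ref{lema} and~\ref{unit}, the map $\Hom_R(C,\nu_M)$
is bijective, so $\nu_M$ is injective. Suppose that $\coker\nu_M$ has an
associated prime $\p$. Then there is a submodule $M'\subseteq M_\p$ in an
exact sequence
\[
0\to(C\otimes_RN)_\p\xrightarrow{\ \nu\ }M'\to k(\p)\to0.
\]
By Lemma~\ref{lemb}, the surjection $f$ lifts to a map $C_\p\to M'$. This
is impossible, because every map $C_\p\to M_\p$ has its image in that of
$\nu$. So $\nu_M$ is bijective. By Lemma~\ref{lema} and~\ref{proper},
every proper resolution of $M$ is exact. Thus $(3)\leq(2)\leq(5)$.

It remains to show that $\pd_R\Hom_R(C,M)\leq n$ if $M$ has an exact
resolution of length $n$. This is clear for $n=0$. For $n\geq1$, there is
an exact sequence $0\to M_1\to C\otimes_RP\to M\to0$ in which, by
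induction, $N_1=\Hom_R(C,M_1)$ has projective dimension less than $n$.
The module $N_1$ embeds in $P$, and $N=P/N_1$ has projective dimension at
most $n$. As $\nu_{M_1}$ is bijective, we have $C\otimes_RN\cong M$.
Lemma~\ref{lema} now gives $\Hom_R(C,M)\cong N$.

(i) $\Rightarrow$ (ii): Note that, by (i) and~\ref{proper}, the map
$\nu_M$ is bijective whenever one of the five numbers is finite. Let
$\xx=x_1,\dots,x_t$ be any maximal $R_\p$-regular sequence. We may assume
that the $x_j$ come from $R$. Choose $g\notin\p$ such that $\xx$ is
regular on $R_g$. Since $\pd_RR_g\leq1$, each module
$N_j=R_g/(x_1,\dots,x_j)$ has finite projective dimension over $R$.

We show by induction that $\mu_{N_j}$ is bijective and that $x_j$ is
regular on $C\otimes_RN_{j-1}$. The module $N_0$ is flat, so $\mu_{N_0}$
is bijective. Let $j\geq1$ and set $M=C\otimes_RN_{j-1}$, so that
$\Hom_R(C,M)\cong N_{j-1}$. The element $x_j$ is regular on this module,
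hence on $M$ by~\ref{unit}. By (i), the module $M$ has a finite exact
$\PP_C$-resolution. The cone of multiplication by $x_j$ on it is a finite
exact resolution of $M'=M/x_jM=C\otimes_RN_j$. Hence $\nu_{M'}$ is
bijective. By~\ref{unit}, so is $C\otimes_R\mu_{N_j}$, and therefore
$\mu_{N_j}$ is surjective. It is injective because
$\Hom_R(C,M)/x_j\Hom_R(C,M)$ embeds in $\Hom_R(C,M')$. This completes the
induction, and localizing at $\p$ gives (a).

Suppose that (b) fails. Let $\xi_1,\dots,\xi_r$ generate
$\ext^1_{R_\p}(k(\p),\bar C)$, and let
\[
0\to\bar C^{\,r}\to L\to k(\p)\to0
\]
be the extension with class $(\xi_1,\dots,\xi_r)$. The connecting map
$\Hom_{R_\p}(C_\p,k(\p))\to\ext^1_{R_\p}(C_\p,\bar C^{\,r})$ sends $f$ to
$(f^*\xi_i)_i$, so it is injective. Hence every map $C_\p\to L$ lands in
$\bar C^{\,r}$. It follows that $\Hom_{R_\p}(C_\p,L)\cong\bar R^r$ and
that $\nu_L$ is not surjective. Write $L=(L_0)_\p$ with $L_0$ finitely
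generated over $R$. For a suitable multiple $h\notin\p$ of $g$, the
module $M=(L_0)_h$ satisfies $\Hom_R(C,M)\cong(N_t)_h^r$, which has
finite projective dimension. So $\nu_M$ is bijective, and hence so is its
localization $\nu_L$, a contradiction.
\end{proof}

The case $d=\infty$ of the next result is the theorem of Takahashi and
White for noetherian rings.

\begin{cor}\label{finite}
Let $d\leq\infty$ satisfy $\depth R_\p\leq d$ for all $\p$. If
$\ext^i_R(C,C)=0$ for $1\leq i\leq d+1$, then the numbers {\rm(1)--(5)}
are equal for every $R$-module.
\end{cor}

\begin{proof}
As $\pd_{R_\p}\bar R\leq d$, the complex $\Delta_\p\lot_{R_\p}\bar R$ has
no cohomology in degrees at most $1$. By~\eqref{tri}, the complex
$\RHom_{R_\p}(C_\p,C_\p\lot_{R_\p}\bar R)$ has cohomology $\bar R$ in
degree $0$, and none in degree $1$ or in negative degrees.
By~\ref{unit}, the Koszul complex $C_\p\lot_{R_\p}\bar R$ then has no
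cohomology in negative degrees. This gives (a) and
$\ext^1_{R_\p}(C_\p,\bar C)=0$, so (b) holds for any surjection $f$.
\end{proof}

\begin{ex}\label{strict}
Jorgensen and \c{S}ega~\cite[(1.7)]{JS} construct a finite-dimensional
local algebra $S$ with a reflexive module $W$ such that
$\ext^{\geq1}_S(W,S)=0=\ext^1_S(W^*,S)$ and $\ext^i_S(W^*,S)\neq0$ for all
$i\geq2$, where $W^*=\Hom_S(W,S)$. Put $R=S\ltimes W$ and
$C=R\otimes_SS^\vee$. We have $\tor^S_{\geq1}(S^\vee,W)=0$ and
$S^\vee\otimes_SW\cong(W^*)^\vee$, so~\ref{base} gives
\[
\ext^i_R(C,C)\cong\ext^i_S(S,S)\oplus\ext^i_S(W^*,S).
\]
For $i=0$, the homothety map becomes the natural map
$S\oplus W\to S\oplus W^{**}$, which is bijective. Thus
Corollary~\ref{finite} applies with $d=0$, although
$\ext^i_R(C,C)\neq0$ for every $i\geq2$.
\end{ex}

\begin{ex}
Condition (ii) is not automatic. If $R$ is Gorenstein and local, then (a)
makes $\bar C$ a faithful indecomposable module over a self-injective
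local ring, which forces $C\cong R$. So (i) fails for every nonprincipal
divisorial ideal of a normal Gorenstein local domain.
\end{ex}

\section{Gorenstein dimensions and Auslander classes}

Here we construct semidualizing modules whose Auslander classes are
independent of one another, and deduce Theorems~\ref{B} and~\ref{C}. Let
$k$ be any field. From now on, unadorned tensor products are over $k$.

\begin{para}\label{ringA}
Set $A_1=k[x]/(x^2)$ and $A_2=A_1[y_1,y_2,y_3]/(y_1,y_2,y_3)^2$. Consider
the $2\times2$ matrices
\[
\beta_1=E_{12},\qquad\beta_2=E_{21},\qquad\beta_3=-E_{22},
\]
where the $E_{ij}$ are the matrix units. Make $V=A_1^2$ an $A_2$-module
by letting $y_i$ act as $x\beta_i$, and put $A=A_2\ltimes V$. This is a
standard graded local algebra with Hilbert function $1,6,5$. A linear
form killed by $x$ is a multiple of $x$, and $xy_1\neq0$. So the socle of
$A$ is its component of degree two, and $A$ has type $5$. Set
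\[
d_{\pm}=\begin{pmatrix}x&0\\0&x\end{pmatrix}
\pm\begin{pmatrix}0&y_1\\y_2&y_3\end{pmatrix}.
\]
Since $d_+d_-=0=d_-d_+$, there is a complex of free $A$-modules
\[
T=\ \cdots\to A^{\oplus2}\xrightarrow{d_+}A^{\oplus2}
\xrightarrow{d_-}A^{\oplus2}\xrightarrow{d_+}A^{\oplus2}\to\cdots
\]
of period two. We write $T^*=\Hom_A(T,A)$.
\end{para}

\begin{lem}\label{seed}
The complexes $T$ and $A^\vee\otimes_AT^*$ are exact. The complexes $T^*$
and $A^\vee\otimes_AT$ have nonzero homology in every degree.
\end{lem}

\begin{proof}
We have $A^\vee\otimes_AT^*\cong T^\vee$ and
$A^\vee\otimes_AT\cong(T^*)^\vee$, so it suffices to treat $T$ and $T^*$.
Over $A_2$, each is the direct sum of a complex with terms
$A_2^{\oplus2}$ and one with terms $V^{\oplus2}$. The first summand is
exact: filtering by the ideal $(y_1,y_2,y_3)$ exhibits it as an extension
of sums of copies of $\cdots\to A_1\xrightarrow{x}A_1\to\cdots$.

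On $V^{\oplus2}=A_1^4$, the map $d_\pm$ and its transpose act,
respectively, as $x$ times
\[
\begin{pmatrix}1&\pm\beta_1\\\pm\beta_2&1\pm\beta_3\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&\pm\beta_2\\\pm\beta_1&1\pm\beta_3\end{pmatrix}.
\]
The second summand is exact at a given place if and only if the two
adjacent $4\times4$ matrices over $k$ are invertible. For $d_\pm$, the
Schur complements $1\pm\beta_3-\beta_2\beta_1$ are
$\operatorname{diag}(1,-1)$ and $\operatorname{diag}(1,1)$, which are
invertible. For the transposes, the Schur complements
$1\pm\beta_3-\beta_1\beta_2$ are $0$ and $\operatorname{diag}(0,2)$,
which are singular.
\end{proof}

\begin{para}\label{tensor}
Fix $n\geq1$ and set $S=A^{\otimes n}$. For $J\subseteq\{1,\dots,n\}$,
let $C_J$ be the tensor product whose $i$th factor is $A^\vee$ for
$i\in J$ and $A$ for $i\notin J$. By~\ref{fd} it is a semidualizing
$S$-module. If $J\subseteq L$, then
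$C_J\otimes_SC_{L\setminus J}\cong C_L$. The K\"unneth formula shows that
the induced map $C_{L\setminus J}\to\Hom_S(C_J,C_L)$ is bijective and
that $\ext^{\geq1}_S(C_J,C_L)=0$.

A complex of period two is the same thing as a $\mathbb Z/2$-graded
module with a differential of odd degree. For $I\subseteq\{1,\dots,n\}$,
let $T^I$ be the $\mathbb Z/2$-graded tensor product, with the usual
signs, whose $i$th factor is $T$ for $i\in I$ and $T^*$ for $i\notin I$.
We regard $T^I$ as a complex of period two. Its terms are free
$S$-modules \emph{of finite rank}. Set $N_I=\coker(T^I_1\to T^I_0)$.
\end{para}

\begin{prop}\label{key}
If $I\neq J$, then $C_J\otimes_ST^I$ is exact. If $I=J$, then it has
nonzero homology in every degree. In particular, $T^I$ is exact when
$I\neq\emptyset$.
\end{prop}

\begin{proof}
The $i$th tensor factor of $C_J\otimes_ST^I$ is $T$ or
$A^\vee\otimes_AT^*$ if $i$ lies in exactly one of $I$ and $J$. Otherwise
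it is $T^*$ or $A^\vee\otimes_AT$. Apply Lemma~\ref{seed} and the
K\"unneth formula. For the last claim, take $J=\emptyset$.
\end{proof}

\begin{lem}\label{splice}
Let $R$ be a ring, and let $B,C$ be finitely generated $R$-modules with
$\ext^{\geq1}_R(B,C)=0$. Let $X$ be an exact complex of projective
modules such that $C\otimes_RX$ is exact, and set
$N=\coker(X_1\to X_0)$. Then $\tor^R_{\geq1}(C,N)=0$ and
\[
\ext^i_R(B,C\otimes_RN)\cong\HH_{-1-i}(\Hom_R(B,C)\otimes_RX)
\qquad\text{for }i\geq1.
\]
If $\Hom_R(B,C)\otimes_RX$ is exact, then the natural map
$\Hom_R(B,C)\otimes_RN\to\Hom_R(B,C\otimes_RN)$ is bijective. In
particular, if $C$ is semidualizing, then $N\in\A_C$.
\end{lem}

\begin{proof}
The truncation $X_{\geq0}$ resolves $N$, which gives the vanishing of
Tor. The exact sequence
$0\to C\otimes_RN\to C\otimes_RX_{-1}\to C\otimes_RX_{-2}\to\cdots$ is a
resolution by modules acyclic for $\Hom_R(B,-)$. The other claims follow
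from the isomorphism
$\Hom_R(B,C\otimes_RX)\cong\Hom_R(B,C)\otimes_RX$, taking $B=C$ for the
last one.
\end{proof}

Combining the last two results, we obtain the following.

\begin{cor}\label{indep}
Let $I\neq\emptyset$. Then $N_I\in\A_{C_J}$ for every $J\neq I$, whereas
$\tor^S_i(C_I,N_I)\neq0$ for all $i\geq1$. In particular, the modules
$C_J$ are pairwise nonisomorphic.\qed
\end{cor}

\begin{thm}\label{gorfail}
Let $n=2$, $C=C_{\{1\}}$ and $X=T^{\{1\}}$. Then
\[
M=\Ker(C\otimes_SX_{-1}\to C\otimes_SX_{-2})
\]
has the properties in Theorem~\ref{B}, with
$\Hom_S(C,M)\cong N_{\{1\}}$.
\end{thm}

\begin{proof}
Set $N=N_{\{1\}}$. By Proposition~\ref{key}, the complexes $X$ and
$\Hom_S(X,S)\cong(C_{\{1,2\}}\otimes_SX)^\vee$ are exact, so $N$ is
totally reflexive. Left exactness gives
$\Hom_S(C,M)\cong\Ker(X_{-1}\to X_{-2})\cong N$, and (a) is contained in
Corollary~\ref{indep}.

Under this identification, the image of $\nu_M$ is the image of
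$C\otimes_SX_0\to C\otimes_SX_{-1}$. Hence
$\coker\nu_M\cong\HH_{-1}(C\otimes_SX)\neq0$. So $M$ is not generated by
homomorphic images of $C$, which proves (b).

By~\ref{gor} and Lemma~\ref{splice}, each module in $\GP$ has the form
$C\otimes_SN'$ with $N'\in\A_C$. By~\ref{classes}, every module of finite
$\GP$-projective dimension therefore lies in $\B_C$. But $M\notin\B_C$
because $\nu_M$ is not surjective, and $C\otimes_SN\notin\B_C$ because
$N\notin\A_C$. This proves (c).
\end{proof}

\begin{thm}\label{trans}
\begin{enumerate}[\rm(a)]
\item Let $n=2$, let $Q=A$ be the first factor of $S$, and let
$R=S\ltimes N_{\{1\}}$. Then $S$ is free over $Q$ and $R$ is totally
reflexive over $S$, but $\ext^i_Q(R,Q)\neq0$ for all $i\geq1$.
\item Let $n=3$, $R=S\ltimes N_{\{2,3\}}$ and $U_J=R\otimes_SC_J$. Then
$U=U_{\{1\}}$, $U'=U_{\{1,2\}}$ and $U''=U_{\{1,2,3\}}$ are
semidualizing, $U$ is totally $U'$-reflexive, and $U'$ is totally
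$U''$-reflexive. However, $\ext^i_R(U,U'')\neq0$ for all $i\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We saw above that $N_{\{1\}}$ is totally reflexive over $S$. Since
$S$ is free over $Q$, for $i\geq1$ we have
\[
\ext^i_Q(N_{\{1\}},Q)^\vee\cong\tor^Q_i(Q^\vee,N_{\{1\}})
\cong\tor^S_i(C_{\{1\}},N_{\{1\}})\neq0.
\]

(b) Set $I=\{2,3\}$. For $J\neq I$, the module $U_J$ is semidualizing by
Corollary~\ref{indep} and~\ref{base}. Let $J\subseteq L$, with both sets
different from $I$. For $i\geq1$, it follows from~\ref{base},
\ref{tensor} and Lemma~\ref{splice} that
\[
\ext^i_R(U_J,U_L)\cong\ext^i_S(C_J,C_L\otimes_SN_I)
\cong\HH_{-1-i}(C_{L\setminus J}\otimes_ST^I).
\]
If $L\setminus J=I$, these modules are all nonzero. This proves the last
assertion.

If $L\setminus J\neq I$, they all vanish. In that case
Lemma~\ref{splice} also shows that the map
$U_{L\setminus J}\to\Hom_R(U_J,U_L)$ induced by
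$U_J\otimes_RU_{L\setminus J}\cong U_L$ is bijective. The same holds with
$J$ and $L\setminus J$ interchanged, and the resulting map
$U_J\to\Hom_R(U_{L\setminus J},U_L)$ is the biduality map. So $U_J$ is
totally $U_L$-reflexive. This applies to $\{1\}\subset\{1,2\}$ and to
$\{1,2\}\subset\{1,2,3\}$.
\end{proof}

\section{Counting semidualizing modules}

In this section $k=\CC$. Corollary~\ref{indep} lets us choose which of
the modules $C_J$ stay semidualizing over a trivial extension of $S$. To
count, we must also know that no unexpected ones appear. The first step
in the next proof is the known principle that rigid modules can be
graded; compare~\cite{KMV}.

\begin{prop}\label{classify}
Let $B$ be a finite-dimensional local $\CC$-algebra, $W$ a nonzero
finitely generated $B$-module, and $R=B\ltimes W$. Up to isomorphism, the
semidualizing $R$-modules are the modules $R\otimes_BK$ and
$(R\otimes_BK)^\vee$, where $K$ is a semidualizing $B$-module with
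$W\in\A_K$.
\end{prop}

\begin{proof}
These modules are semidualizing by~\ref{base} and~\ref{fd}. Conversely,
let $C$ be semidualizing. Grade $R$ by $R_0=B$ and $R_1=W$.

\emph{Step 1: $C$ can be graded.} Let $\delta$ be the derivation
$(b,w)\mapsto(0,w)$ of $R$. The rule
$r(c,c')=(rc,rc'+\delta(r)c)$ makes $C\oplus C$ an extension of $C$ by
$C$. It splits, so there is a map $\nabla\colon C\to C$ with
$\nabla(rc)=r\nabla(c)+\delta(r)c$ for all $r$ and $c$; in particular,
$\nabla$ is $B$-linear. Its generalized eigenspaces $C_\lambda$ are
$B$-submodules. Since $(\nabla-\lambda-1)w=w(\nabla-\lambda)$ for
$w\in W$, we have $WC_\lambda\subseteq C_{\lambda+1}$. The module $C$ is
indecomposable, so all eigenvalues lie in one coset of $\mathbb Z$ in
$\CC$. This grades $C$, and hence $C^\vee$.

\emph{Step 2: the resolution of $C$ or of $C^\vee$ has generators in only
finitely many internal degrees.} Let $X$ be a finitely generated graded
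$R$-module with minimal graded free resolution $F$. Let $F^j$ be the part
of $F/WF$ of internal degree $j$. It is a minimal complex of finite free
$B$-modules, and it is zero for $j\ll0$. Put
\[
b_j(t)=\sum_i(\operatorname{rank}_BF^j_i)\,t^i,\qquad
p_X(t,z)=\sum_jb_j(t)z^j.
\]
The part $F_{[j]}$ of $F$ of internal degree $j$ is quasiisomorphic to
$X_j$, and there is an exact sequence of complexes
\[
0\to W\otimes_BF^{j-1}\to F_{[j]}\to F^j\to0.
\]
For $j\gg0$ the middle complex is exact, so
$F^j\simeq\Sigma(W\lot_BF^{j-1})$. Taking Poincar\'e series over $B$
gives $b_j=t\,p_W(t)\,b_{j-1}$, where $p_W(t)\neq0$ is the Poincar\'e
series of $W$. Set $q=1-t\,p_W(t)z$. We have shown that $q\,p_X$ lies in
the Laurent polynomial ring $\Lambda=\mathbb Q((t))[z,z^{-1}]$.

The graded isomorphism $C\lot_RC^\vee\simeq R^\vee$ gives
$p_C\,p_{C^\vee}=p_{R^\vee}$. Hence
\[
(q\,p_C)(q\,p_{C^\vee})=q\cdot(q\,p_{R^\vee})\quad\text{in }\Lambda.
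\]
As $q$ is a prime element of $\Lambda$, one of $p_C$ and $p_{C^\vee}$
lies in $\Lambda$.

\emph{Step 3: that module is extended from $B$.} Call it $X$, and let $a$
and $e$ be the least and greatest $j$ with $F^j\neq0$. Then $X_j=0$ for
$j<a$, and $F^a$ is a $B$-free resolution of $K=X_a\neq0$. A homomorphism
$F_i\to X$ of internal degree $a-e$ kills all generators of degree less
than $e$. So the part of $\Hom_R(F,X)$ of internal degree $a-e$ is
$\Hom_B(F^e,K)$. Let $i$ be least with $F^e_i\neq0$. Then
$\HH_i(F^e)\neq0$ by minimality, and
\[
\HH^i\Hom_B(F^e,K)\cong\Hom_B(\HH_i(F^e),K)\neq0
\]
because $B$ is artinian local. But $\ext^*_R(X,X)=R$ vanishes in negative
internal degrees. Hence $a=e$, and $F\cong R\otimes_BF^a$.

It follows that $X\cong R\otimes_BK$ and $\tor^B_{\geq1}(K,W)=0$.
By~\ref{base},
\[
\ext^*_R(X,X)\cong\ext^*_B(K,K)\oplus\ext^*_B(K,K\otimes_BW),
\]
and the homothety map of $X$ is the direct sum of that of $K$ and
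$\mu_W$. Thus $K$ is semidualizing and $W\in\A_K$.
\end{proof}

Let $\Gamma=\CC\ltimes\CC^2=\CC[e_1,e_2]/(e_1,e_2)^2$.

\begin{cor}\label{tensorclass}
Up to isomorphism, the semidualizing modules over $S=A^{\otimes n}$ are
the modules $C_J$. Those over $S\otimes\Gamma$ are the modules
$C_J\otimes\Gamma$ and $C_J\otimes\Gamma^\vee$.
\end{cor}

\begin{proof}
Consider the following property of a finite-dimensional local algebra
$E$: for every finite-dimensional local algebra $B$, each semidualizing
$(B\otimes E)$-module is of the form $K\otimes L$, with $K$ and $L$
semidualizing over $B$ and $E$. The algebra $\CC$ has this property.

The property passes from $E$ to a trivial extension $E'=E\ltimes W$.
Indeed, $B\otimes E'=(B\otimes E)\ltimes(B\otimes W)$. By
Proposition~\ref{classify}, a semidualizing module over this ring is
$K\otimes L'$ or $K^\vee\otimes(L')^\vee$ with $L'=E'\otimes_EL$, and
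$L'$ is semidualizing by~\ref{fd}. So $\Gamma$ has the property. So does
$A$, since $A_1=\CC\ltimes\CC$, $A_2=A_1\ltimes A_1^3$ and
$A=A_2\ltimes V$.

Now let $L$ be semidualizing over $E=A$ or $E=\Gamma$. We have
$L\otimes_EL^\vee\cong E^\vee$, and the minimal number of generators of
$E^\vee$ is $5$ or $2$, a prime. Hence $L$ or $L^\vee$ is cyclic, and
therefore free. So $L\cong E$ or $L\cong E^\vee$. The result follows by
induction on the number of tensor factors.
\end{proof}

\begin{para}\label{family}
Given $m\geq1$, choose $n\geq1$ with $2^n\geq m$ and a family $\F$ of $m$
subsets of $\{1,\dots,n\}$ with $\emptyset\in\F$. Over $S=A^{\otimes n}$,
set
\[
W=S^2\oplus\bigoplus_{I\notin\F}N_I.
\]
By Corollary~\ref{indep}, we have $W\in\A_{C_J}$ for $J\in\F$, and
$\tor_1^S(C_J,W)\neq0$ for $J\notin\F$.
\end{para}

\begin{thm}\label{even}
The artinian local ring $R=S\ltimes W$ has exactly $2m$ semidualizing
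modules up to isomorphism.
\end{thm}

\begin{proof}
By Proposition~\ref{classify} and Corollary~\ref{tensorclass}, the
semidualizing modules are $U_J=R\otimes_SC_J$ and $U_J^\vee$ for
$J\in\F$. Since $U_J/WU_J\cong C_J$, the modules $U_J$ are pairwise
nonisomorphic, and hence so are their duals. The $S$-module
$U_J^\vee/WU_J^\vee$ has $(C_J\otimes_SW)^\vee$, and so $(C_J^\vee)^2$,
as a direct summand. As every $C_L$ is indecomposable, $U_J^\vee$ is not
isomorphic to any $U_L$.
\end{proof}

\begin{rmk}
It is well known that an artinian local ring $R$ admits no other values,
apart from $1$ in the Gorenstein case. Indeed, suppose that $C$ is
isomorphic to its Matlis dual. Then $C\otimes_RC$ is dualizing, so the
automorphism exchanging its factors is multiplication by an element of
$R$. Reducing modulo the maximal ideal shows that $C$ is cyclic, whence
$R$ is Gorenstein. Otherwise, Matlis duality is an involution without
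fixed points.
\end{rmk}

To reach odd numbers we use a ring without a dualizing module. The
following construction is due to Ferrand and Raynaud~\cite{FR}; we
include the short proof.

\begin{lem}\label{FRring}
There is a one-dimensional noetherian local domain $O\supseteq\CC[u]$
with $O/uO\cong\Gamma$ that has no dualizing module.
\end{lem}

\begin{proof}
Choose $f_1,f_2\in\CC[[u]]$ algebraically independent over $\CC(u)$, and
set $\Omega=\CC[[u]]\otimes\Gamma$. Consider the homomorphism of
$\CC(u)$-algebras
\[
\varphi\colon\CC(u,f_1,f_2)\to\CC((u))\otimes\Gamma,\qquad
a\mapsto a+\frac{\partial a}{\partial f_1}e_1
+\frac{\partial a}{\partial f_2}e_2,
\]
and let $O=\varphi^{-1}(\Omega)$. We have $u^rO=\varphi^{-1}(u^r\Omega)$,
so $O/u^rO\to\Omega/u^r\Omega$ is injective. It is also surjective, since
$f_i$ minus its Taylor polynomial of degree less than $r$ maps to $e_i$.
An element of $O$ is a unit if its image in $\Omega$ is, so $O$ is local.
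For $0\neq a\in O$ we have $u^r/a\in O$ for $r\gg0$. Thus each nonzero
ideal contains a power of $u$, and so is finitely generated. Hence $O$ is
noetherian of dimension one, with completion $\Omega$.

A dualizing $O$-module would be isomorphic to a nonzero ideal. Its
completion would then be a dualizing $\Omega$-module that becomes free
after inverting $u$. This is impossible, since $\CC((u))\otimes\Gamma$ is
not Gorenstein.
\end{proof}

\begin{thm}\label{all}
Let $S$ and $W$ be as in~\ref{family}, and let $\n$ be the maximal ideal
of $O$. Then
\[
R=(S\otimes O)\ltimes\bigl((W\otimes O)\oplus(S\otimes\n)\bigr)
\]
is a one-dimensional Cohen--Macaulay local ring with exactly $m$
semidualizing modules up to isomorphism.
\end{thm}

\begin{proof}
The ring $R$ is a finite torsion-free $O$-algebra, and $O$ is its
quotient by a nilpotent ideal. So $R$ is local and Cohen--Macaulay of
dimension one, and $u$ is $R$-regular. As an $S$-module, $R$ is a direct
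sum of copies of $S$ and $W$. By~\ref{base}, the module
$U_J=R\otimes_SC_J$ is semidualizing for each $J\in\F$. These $m$ modules
are pairwise nonisomorphic, as one sees by base change along $R\to S$.

Let bars denote reduction modulo $u$. We use the standard fact that $u$
is regular on each semidualizing $R$-module $U$, that $\bar U$ is
semidualizing over $\bar R$, and that $\bar U$ determines $U$ up to
isomorphism; see~\cite[\S4]{FS}. We have
\[
\bar R=(S\otimes\Gamma)\ltimes W',\qquad
W'=(W\otimes\Gamma)\oplus(S\otimes\bar\n).
\]
The $\Gamma$-module $\bar\n=\n/u\n$ is not free; otherwise $\n$ would be
free and $O$ would be a discrete valuation ring. Its first syzygy is
therefore a nonzero vector space, and so
$\tor_2^\Gamma(\Gamma^\vee,\bar\n)\neq0$. By the K\"unneth formula, $W'$
is not in the Auslander class of any $C_J\otimes\Gamma^\vee$. Nor is it
in that of $C_J\otimes\Gamma$ for $J\notin\F$, by~\ref{family}.
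Proposition~\ref{classify} and Corollary~\ref{tensorclass} now show that
every semidualizing $\bar R$-module is isomorphic to $\bar U_J$ or
$\bar U_J^\vee$ for some $J\in\F$.

It remains to exclude a semidualizing $R$-module $U$ with
$\bar U\cong\bar U_J^\vee$. For such a module, the complex
$D=U_J\lot_RU$ satisfies
\[
D\lot_R\bar R\simeq\bar U_J\lot_{\bar R}\bar U_J^\vee\simeq\bar R^\vee.
\]
By Nakayama's lemma, $D$ is a module on which $u$ is regular, and
$D/uD\cong\bar R^\vee$. So $D$ is maximal Cohen--Macaulay of type one and
finite injective dimension, that is, a dualizing $R$-module. Then
$\Hom_R(O,D)$ is a dualizing $O$-module by~\cite[(3.3.7)]{BH}, contrary
to Lemma~\ref{FRring}.
\end{proof}

The rings in Theorems~\ref{even} and~\ref{all} are not reduced, and the
proof of Proposition~\ref{classify} depends on their nilpotent ideals. We
do not know the answer to the following.

\begin{Quest}
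Is there a normal local domain whose number of semidualizing modules is
not a power of $2$?
\end{Quest}

\end{document}
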